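\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\BKR}{BKR}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\title[Arinkin's sheaf via moduli of simple sheaves]{Specializing Arinkin's sheaf via moduli of simple sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
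\begin{abstract}
    Bai recently proved that, when a Beauville-Mukai system degenerates to the Hilbert scheme of an elliptic K3 surface, the dual of Arinkin's sheaf specializes to the Bridgeland-King-Reid lift of the Poincar\'e sheaf of the surface.
    We give a shorter proof.
    The kernel is deformed by a dimension count in a moduli space of simple sheaves, and that moduli space is identified by one Riemann-Roch calculation and the local Torelli theorem.
    Semiregularity, the LLV algebra and the extended Mukai lattice are not used.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Two Poincar\'e sheaves}
The Jacobian of a smooth curve is its own dual, and its Poincar\'e bundle is the kernel of a derived autoequivalence.
We are concerned with two Lagrangian fibrations for which this kernel is known to extend across the singular fibers.
We work over $\mathbb C$ and fix $g\ge2$.

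Let $(S,H)$ be a polarized K3 surface of genus $g$ such that every curve in $|H|$ is integral.
The compactified Jacobians of these curves form the Beauville-Mukai system $M=M_S(0,H,1-g)\to|H|$.
Here the extension is Arinkin's maximal Cohen-Macaulay sheaf $\mathcal G_{\rm Arinkin}$ on $M\times_{|H|}M$ \cite{arinkin}.

Now let $S_0\to\mathbb P^1$ be an elliptic K3 surface with integral fibers and a section.
Its Poincar\'e sheaf $\mathcal P$ lifts through the Bridgeland-King-Reid equivalence to a kernel $\mathcal P^{[g]}$ for the fibration $S_0^{[g]}\to\mathbb P^g$.
This kernel, the \emph{BKR congruence}, was introduced by Bai \cite{bai25} following an idea of Groechenig \cite{groechenig}.

By work of Yoshioka \cite{yoshioka}, the first fibration degenerates to the second.
Write $\mathcal M\to|\mathcal H|\to\Omega$ for such a degeneration over a disk; it is recalled in \S\ref{ss:yoshioka}.
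Our purpose is to give a simpler proof of the main theorem of \cite{bai26}.

\begin{theorem}[{\cite[Theorem 1.1]{bai26}}]\label{thm:main}
    After shrinking $\Omega$, there is an $\Omega$-flat coherent sheaf $\mathcal G$ on $\mathcal M\times_{|\mathcal H|}\mathcal M$ with
    \[\mathcal G_0\cong\mathcal P^{[g]},\qquad \mathcal G_t\cong\mathcal G_{\rm Arinkin}^\vee\quad\text{for every }t\ne0.\]
\end{theorem}

As in \cite{bai26}, the sheaf $\mathcal G$ is constructed without reference to Arinkin's work, and the construction yields the following.

\begin{theorem}[{\cite[\S3]{bai26}}]\label{thm:deform}
    After shrinking $\Omega$, the sheaf $\mathcal P^{[g]}$ has a flat deformation $\mathcal G$ on $\mathcal M\times_\Omega\mathcal M$, and any two such deformations are isomorphic near $t=0$.
    It is symmetric in the two factors and scheme-theoretically supported on $\mathcal M\times_{|\mathcal H|}\mathcal M$.
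    Each $\mathcal G_t$ is a maximal Cohen-Macaulay sheaf on $M_t\times_{|H_t|}M_t$ and is the kernel of a derived autoequivalence.
\end{theorem}

The applications in \cite{bai26}, to the $P=C$ property and to hyperholomorphic bundles, take these statements as input.
We do not revisit them.

\subsection{Semiregularity versus moduli}
The only earlier proof known to us is that of \cite{bai26}.
It first shows that the whole Chern character of $\mathcal P^{[g]}$ stays of Hodge type on $\mathcal M\times_\Omega\mathcal M$.
This uses the LLV algebra, Taelman's action of derived equivalences on the extended Mukai lattice \cite{taelman}, Beckmann's formulas for that action and his extended Mukai vectors \cite{beckmann}, and an identity of Markman.
The kernel is semiregular by a theorem of Rienks \cite{rienks}, and it then deforms by the theorem of Buchweitz and Flenner \cite{semireg}.

We replace all of this by two steps.
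First, regard $\mathcal P^{[g]}$ as a family of simple sheaves on $X=S_0^{[g]}$ parameterized by $X$.
At each member, the moduli space of simple sheaves on the fibers of $\mathcal M\to\Omega$ has a tangent space of dimension at most $2g+1$.
A general member is a degree zero line bundle on a smooth fiber of $X\to\mathbb P^g$, and such line bundles move in a family of dimension $2g+1$.
So the moduli space is smooth along $X$.
This gives a second deformation $\mathcal N\to\Omega$ of $X$, and a universal sheaf on $\mathcal M\times_\Omega\mathcal N$ extending $\mathcal P^{[g]}$.

Second, we show that $\mathcal N\cong\mathcal M$ by comparing periods.
Only one K\"unneth component of the single class $\ch_{g+1}(\mathcal P^{[g]})$ is needed, and it can be computed from the definition (Proposition \ref{prop:mu}).
Apart from the results that define the objects in Theorem \ref{thm:main}, the main inputs are classical: Riemann-Roch, local Torelli, and the injectivity of $\Sym^gH^2(X)\to H^{2g}(X)$.

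Viewing a Fourier-Mukai partner as a moduli space, and reading its periods from the universal sheaf, goes back to Mukai \cite{mukai87}.
Lieblich and Olsson \cite{lieblicholsson} deform partners of K3 surfaces as open parts of moduli spaces.
We also keep three ideas from \cite{bai26}: rigidity makes the deformation symmetric, symmetry excludes a twist by an automorphism of the base, and on a smooth fiber the kernel is determined by its first Chern class and its normalization.
Here the last two are needed only near one smooth fiber.

\subsection*{AI disclosure}
This article was written by an AI system.

\section{The Chern character of the BKR congruence}
\subsection{The kernel}
Let $\pi:S_0\to\mathbb P^1$ be as above, with section $s$ and fiber class $f$.
Its Poincar\'e sheaf is
\[\mathcal P=\mathcal I_{\Delta/(S_0\times_{\mathbb P^1}S_0)}\otimes\bigl(\mathcal O(s+f)\boxtimes\mathcal O(s+f)\bigr).\]
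It is symmetric and Cohen-Macaulay of codimension one on $S_0\times S_0$, and it defines an autoequivalence $\mathcal F$ which is linear over $\mathbb P^1$ \cite{bridgeland}.
The definition gives
\begin{equation}\label{eq:surface}
    \mathcal F(\mathcal O_s)=\mathcal O,\qquad
    \mathcal F(\mathcal O(-s))=\mathcal O(s)[-1],\qquad
    \mathcal F(\mathcal O)=\mathcal O_s(-2)[-1].
\end{equation}
On a smooth fiber $E$ with origin $0=E\cap s$, we have $\mathcal P|_{E\times E}=\mathcal O(0\times E+E\times0-\Delta)$.

Put $X=S_0^{[g]}$, with fibration $\pi^{[g]}:X\to(\mathbb P^1)^{(g)}=\mathbb P^g$ and section $s^{[g]}$.
The fibers of $\pi^{[g]}$ have dimension $g$, because the punctual Hilbert scheme of length $n$ has dimension $n-1$ \cite{briancon}.
Let $B^\circ\subset\mathbb P^g$ be the dense open set corresponding to $g$ distinct smooth fibers $E_1,\dots,E_g$ of $\pi$.
Over $B^\circ$ the map $\pi^{[g]}$ is smooth, with fibers $E_1\times\dots\times E_g$.

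Consider the isospectral Hilbert scheme
\[X\xleftarrow{\ q\ }\tilde S_g\xrightarrow{\ p\ }S_0^g.\]
By Haiman \cite{haiman}, it is normal and Cohen-Macaulay, and the $\Sym_g$-quotient $q$ is finite and flat.
The functors $\BKR=\mathbf Rp_\ast q^\ast$ and $\BKR^\top=(q_\ast\mathbf Lp^\ast)^{\Sym_g}$ are equivalences between the derived category of $X$ and the equivariant derived category of $S_0^g$ \cite{bkr,krug}, and $\mathcal F^{\boxtimes g}$ is an autoequivalence of the latter \cite{ploog}.
The BKR congruence is the autoequivalence $\mathcal F^{[g]}=\BKR^\top\circ\mathcal F^{\boxtimes g}\circ\BKR$.
By base change and the projection formula, its kernel is
\begin{equation}\label{eq:kernel}
    \mathcal P^{[g]}=\bigl((q\times q)_\ast\mathbf L(p\times p)^\ast\mathcal P^{\boxtimes g}\bigr)^{\Sym_g},
\end{equation}
where the invariants are taken for the diagonal action.

We will use two standard facts from commutative algebra.
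\begin{enumerate}
    \item[(A)] (Acyclicity.) On a Cohen-Macaulay space, a complex of vector bundles in degrees $[-g,0]$ that is exact outside codimension $g$ resolves a Cohen-Macaulay sheaf of codimension $g$.
    \item[(B)] (Miracle flatness.) Let $M$ be smooth of dimension $2g$, and let $\mathcal K$ be a Cohen-Macaulay sheaf of codimension $g$ on $M\times M$. If its support has fibers of dimension at most $g$ over the second factor, then $\mathcal K$ is flat over that factor, and each $\mathcal K_y=\mathcal K|_{M\times\{y\}}$ is Cohen-Macaulay of dimension $g$.
\end{enumerate}
The properties in the next lemma are known from \cite{bai25}.
We include the short proof.

\begin{lemma}\label{lem:kernel}
    The kernel $\mathcal P^{[g]}$ has the following properties.
    \begin{enumerate}
        \item It is a symmetric Cohen-Macaulay sheaf of codimension $g$ on $X\times X$, flat over each factor.
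        \item Let $W\subset S_0^g$ be the locus of distinct points. The pullback of $\mathcal P^{[g]}$ to $W\times X$ is the restriction of $(\id\times q)_\ast\mathbf L(\id\times p)^\ast\mathcal P^{\boxtimes g}$. In particular, if $F=E_1\times\dots\times E_g$ is a fiber over $B^\circ$, then $\mathcal P^{[g]}|_{F\times X}$ is the line bundle $\boxtimes_i\,\mathcal P|_{E_i\times E_i}$ on $F\times F$.
        \item For every $k\in\mathbb Z$ we have $\mathcal F^{[g]}(s^{[g]}_\ast\mathcal O(k))=\pi^{[g]\ast}\mathcal O(k)$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    (1) Symmetry is visible in \eqref{eq:kernel}.
    The sheaf $\mathcal P^{\boxtimes g}$ has a locally free resolution of length $g$.
    Its pullback to $\tilde S_g\times\tilde S_g$ is exact away from the preimage of $X\times_{\mathbb P^g}X$, which has codimension $g$, so (A) applies.
    Finite pushforwards and direct summands of Cohen-Macaulay sheaves are Cohen-Macaulay.
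    Flatness follows from (B).

    (2) Over reduced subschemes, $q$ is a $\Sym_g$-torsor with total space $W$.

    (3) The scheme $q^{-1}(s^{[g]})$ is finite flat over $\mathbb P^g$ and generically reduced.
    It is therefore reduced, and $p$ identifies it with $s^g\subset S_0^g$.
    Thus $\BKR(s^{[g]}_\ast\mathcal O(k))=\mathcal O_s(k)^{\boxtimes g}$, with the permutation action.
    By \eqref{eq:surface}, $\mathcal F^{\boxtimes g}$ takes this to $\mathcal O(kf)^{\boxtimes g}$, whose pullback by $p$ is $q^\ast\pi^{[g]\ast}\mathcal O(k)$.
\end{proof}

The sheaf $\mathcal P^{[g]}_y$ is the image of the skyscraper at $y$ under an equivalence.
Hence it is simple, and
\begin{equation}\label{eq:ext}
    \dim\Ext^1(\mathcal P^{[g]}_y,\mathcal P^{[g]}_y)=2g,\qquad
    \Hom(\mathcal P^{[g]}_y,\mathcal P^{[g]}_{y'})=0\quad(y\neq y').
\end{equation}

\subsection{Action on two-cycles}
Cohomology is taken with complex coefficients.
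Recall the decomposition
\[H^2(X)=H^2(S_0)\oplus\mathbb C\delta,\]
where $2\delta$ is the exceptional divisor and $q^\ast\gamma=p^\ast\sum_i\pr_i^\ast\gamma$ for $\gamma\in H^2(S_0)$.
It is orthogonal for the Beauville-Bogomolov-Fujiki form $b$, which extends the intersection form and has $b(\delta,\delta)=2-2g$ \cite{beauville}.
In this notation $f=c_1(\pi^{[g]\ast}\mathcal O(1))$.

For $\gamma\in H^2(X)$, let $\gamma^\vee\in H_2(X)$ be the functional $b(\gamma,-)$.
Let $\ell$ be a line in the section $s^{[g]}\cong\mathbb P^g$.
A class $\gamma\in H^2(S_0)$ has degree $b(\gamma,s)$ on $\ell$.
The divisor $2\delta$ restricts on $(\mathbb P^1)^{(g)}$ to the discriminant, which has degree $2g-2$.
Therefore
\[[\ell]=\theta^\vee,\qquad\text{where }\theta=s-\frac\delta2.\]

Write $c/z$ for the slant product, which integrates a class $c$ on a product over a cycle $z$ in the first factor.
Define
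\[\mu:H^2(X)\to H^{2g}(X),\qquad \mu(\gamma)=\ch_{g+1}(\mathcal P^{[g]})/\gamma^\vee.\]

\begin{proposition}\label{prop:mu}
    For every $\gamma\in H^2(X)$,
    \[\mu(\gamma)=f^{g-1}\bigl(-\gamma+b(\gamma,\theta)f+b(\gamma,f)(\theta+f)\bigr).\]
    In particular, $\mu(\gamma)=-f^{g-1}\gamma$ when $\gamma$ is orthogonal to $f$ and $\theta$.
\end{proposition}
\begin{proof}
    By linearity, it is enough to treat $\gamma=\theta$ and $\gamma\in H^2(S_0)$.

    \emph{The class $\theta$.}
    The bundles $\mathcal O(k)$ generate the K-theory of $\mathbb P^g$.
    So Lemma \ref{lem:kernel}(3) shows that $\mathcal F^{[g]}\circ s^{[g]}_\ast=\pi^{[g]\ast}$ in K-theory.
    Grothendieck-Riemann-Roch for $\ell\times X\to X$ now gives
    \[\ch(\mathcal P^{[g]})/[\ell]=\ch\bigl(\mathcal F^{[g]}(\mathcal O_\ell(-1))\bigr)=e^{-f}(1-e^{-f})^{g-1}.\]
    Hence $\mu(\theta)=-\frac{g+1}2f^g$.
    This is the asserted value, as $b(\theta,\theta)=-\frac{g+3}2$ and $b(\theta,f)=1$.

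    \emph{Classes from the surface.}
    View $\gamma\in H^2(S_0)$ also as a two-cycle on $S_0$.
    With subscripts indicating the two factors of $S_0\times S_0$, the definition of $\mathcal P$ reads
    \[\ch(\mathcal P)=\bigl(1-e^{-f_1-f_2}-\ch(\mathcal O_\Delta)\bigr)e^{s_1+s_2+f_1+f_2}.\]
    So $\ch_1(\mathcal P)=f_1+f_2$ and $\ch_2(\mathcal P)=-[\Delta]+f_1f_2+(f_1+f_2)(s_1+s_2)$.
    Modulo $H^4(S_0)$, we get
    \[\ch(\mathcal P)/\gamma=b(\gamma,f)+\gamma',\qquad \gamma'=-\gamma+b(\gamma,s)f+b(\gamma,f)(s+f).\]
    Note that $b(\gamma',f)=0$.

    Fix distinct points $x_2,\dots,x_g$ on smooth fibers of $\pi$, and move the cycle $\gamma$ off them.
    Its image under $x\mapsto\{x,x_2,\dots,x_g\}$ avoids the exceptional divisor and represents $\gamma^\vee$.
    By Lemma \ref{lem:kernel}(2), the pullback of $\mathcal P^{[g]}$ along this map is the restriction of
    \[(\id\times q)_\ast\mathbf L(\id\times p)^\ast(\mathcal P\boxtimes\mathcal P_{x_2}\boxtimes\dots\boxtimes\mathcal P_{x_g})\in D^b\operatorname{Coh}(S_0\times X).\]
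    We have $\ch(\mathcal P_{x_i})=f$.
    Apply Riemann-Roch for singular varieties \cite[Theorem 18.3]{fulton} to $\id\times q$, cancel $\td(S_0)$, and integrate over $\gamma$.
    The result is
    \begin{equation}\label{eq:rr}
        \bigl(\ch(\mathcal P^{[g]})/\gamma^\vee\bigr)\td(X)=q_\ast\Bigl(p^\ast\bigl((\ch(\mathcal P)/\gamma)\boxtimes f^{\boxtimes(g-1)}\bigr)\cap\Td(\tilde S_g)\Bigr).
    \end{equation}

    Both sides vanish in degrees below $2g-2$, so only the first two terms of each Todd class matter.
    We have $\td_1(X)=0$.
    Outside codimension two, $\tilde S_g$ is smooth and $q$ is ramified to order two over the exceptional divisor, so the canonical class of $\tilde S_g$ is $q^\ast\delta$.
    Thus
    \[\Td(\tilde S_g)=(1-q^\ast\delta/2)\cap[\tilde S_g]+(\text{terms of codimension at least }2).\]
    Finally, $a\mapsto q_\ast(p^\ast a\cap[\tilde S_g])$ sums a class over $\Sym_g$ and pulls the sum back from $S_0^{(g)}$ to $X$.
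    Since $f^2=\gamma'f=0$ on $S_0$, it sends $1\boxtimes f^{\boxtimes(g-1)}$ to $f^{g-1}$ and $\gamma'\boxtimes f^{\boxtimes(g-1)}$ to $f^{g-1}\gamma'$.
    The degree $2g$ part of \eqref{eq:rr} is therefore
    \[\mu(\gamma)=f^{g-1}\Bigl(\gamma'-b(\gamma,f)\frac\delta2\Bigr).\]
    As $b(\gamma,s)=b(\gamma,\theta)$, this is the stated formula.
\end{proof}

\section{Deforming the kernel}
From here on we work with complex analytic spaces.
The disk $\Omega\ni0$ will be shrunk finitely many times without further comment.

\subsection{Moduli of simple sheaves}
Let $\mathcal X\to\Omega$ be smooth and proper.
By Kosarew and Okonek \cite[\S6]{ko}, the sheafified functor of flat families of simple sheaves on its fibers is represented by a complex space $\Spl_{\mathcal X/\Omega}\to\Omega$, which need not be Hausdorff.
Universal sheaves exist locally, and two families with the same classifying map differ by a line bundle from the parameter space.
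The tangent space at $[\mathcal E]$ to the fiber of $\Spl_{\mathcal X/\Omega}\to\Omega$ is $\Ext^1(\mathcal E,\mathcal E)$.

The following way of extracting a proper family is also used in \cite[\S3.1]{bai26}.

\begin{lemma}\label{lem:nbhd}
    Let $Z$ be a compact connected open subset of the central fiber of $\Sigma=\Spl_{\mathcal X/\Omega}$.
    Suppose $\Sigma\to\Omega$ is smooth along $Z$, and there are no nonzero maps between the sheaves given by distinct points of $Z$.
    Then $Z$ is the central fiber of an open Hausdorff subspace of $\Sigma$ that is smooth and proper over $\Omega$.
\end{lemma}
\begin{proof}
    The vanishing of $\Hom$ is an open condition on $\Sigma\times_\Omega\Sigma$ which fails on the diagonal.
    So distinct points of $Z$ have disjoint neighborhoods in $\Sigma$.
    As $\Sigma$ is locally Hausdorff, the pairs of distinct points without disjoint neighborhoods form a closed subset of $\Sigma\times\Sigma$.
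    It misses the compact set $Z\times Z$, hence misses $U\times U$ for some open $U\supset Z$.
    Then $U$ is Hausdorff, and we may take it smooth over $\Omega$ with central fiber $Z$.
    Choose a relatively compact open neighborhood of $Z$ in $U$.
    It is proper over any disk that avoids the image of its boundary.
\end{proof}

\subsection{The Yoshioka deformation}\label{ss:yoshioka}
Let $M_0=M_{S_0}(0,s+gf,1-g)$ be the moduli space of stable sheaves for the polarization $s+kf$ with $k\gg0$.
We identify it with $X$ through Yoshioka's isomorphism, normalized as in \cite{bai26}.

\begin{theorem}[{\cite[Theorem 3.15, Remark 3.5]{yoshioka}}]
    The assignment
    \[Z\mapsto L_Z=\mathbf R\underline{\Hom}(\mathcal F(\mathcal I_Z),\mathcal O_{S_0})(-gf)\]
    is an isomorphism $X\cong M_0$.
    It identifies $\pi^{[g]}$ with the support map to $|s+gf|$, where a divisor $D\in(\mathbb P^1)^{(g)}$ corresponds to the curve $s+\pi^\ast D$.
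\end{theorem}

\begin{lemma}\label{lem:LZ}
    Let $Z\in X$ and let $C\in|s+gf|$ be the support of $L_Z$.
    \begin{enumerate}
        \item If $Z\subset s$, then $L_Z\cong\mathcal O_C$.
        \item If $Z=(y_1,\dots,y_g)\in E_1\times\dots\times E_g$ lies over $B^\circ$, then $L_Z$ is a line bundle on $C=s+\sum E_i$. It is trivial on $s$ and equal to $\mathcal O_{E_i}(y_i-0)$ on $E_i$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    (1) Apply $\mathcal F$ to $0\to\mathcal O(-s)\to\mathcal I_Z\to\mathcal O_s(-g)\to0$ and dualize.
    By \eqref{eq:surface}, the sheaf $L_Z$ is the cone of a map $\mathcal O(-s-gf)\to\mathcal O$.

    (2) The same operations turn $0\to\mathcal I_Z\to\mathcal O\to\mathcal O_Z\to0$ into
    \[0\to\mathcal O_s(-g)\to L_Z\to\bigoplus_i\mathcal O_{E_i}(y_i-0)\to0.\]
    The extension class consists of one local class at each node of $C$.
    None of them vanishes, since a stable sheaf is indecomposable.
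    So $L_Z$ is invertible on $C$, and the sequence gives its restrictions.
\end{proof}

Let $(\mathcal S,\mathcal H)\to\Omega$ be a family of quasi-polarized K3 surfaces with central member $(S_0,s+gf)$, such that all curves in $|H_t|$ are integral for $t\ne0$.
Since $s+gf$ extends to $\mathcal H$, the map $\Spl_{\mathcal S/\Omega}\to\Omega$ is smooth along $M_0$ \cite[Theorem 1.17]{mukai84}.
Lemma \ref{lem:nbhd} produces a smooth proper family $\mathcal M\to\Omega$, the \emph{Yoshioka deformation}.
Purity is an open condition, so for $t\neq0$ the fiber $M_t$ consists of torsion-free sheaves of rank one on integral curves.
Being open and compact, it is the whole of the connected projective variety $M_{S_t}(0,H_t,1-g)$.

Taking Fitting supports gives a map
\[\varpi:\mathcal M\to|\mathcal H|\cong\mathbb P^g\times\Omega\]
extending $\pi^{[g]}$.
For $t\ne0$ its fibers are compactified Jacobians, which are integral of dimension $g$ \cite{aik}.
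By Lemma \ref{lem:LZ}(1), the rule $C\mapsto\mathcal O_C$ defines a section $\xi$ of $\varpi$ extending $s^{[g]}$.

\subsection{The dual family}
We now turn to sheaves on the fibers of $\mathcal M$ itself.
Put $\Sigma=\Spl_{\mathcal M/\Omega}$.
By Lemma \ref{lem:kernel}(1) and \eqref{eq:ext}, there is an injective holomorphic map
\[j:X\to\Sigma_0,\qquad y\mapsto\mathcal P^{[g]}_y.\]

Let $\mathcal B^\circ\subset|\mathcal H|$ be the open set over which $\varpi$ is a smooth family of complex tori $A\to\mathcal B^\circ$.
It contains $B^\circ$.
The dual family $\check A=\Pic^0(A/\mathcal B^\circ)$ is a manifold of dimension $2g+1$.
A line bundle on a fiber of $A$ is a simple sheaf on the ambient $M_t$, so we obtain a second injective holomorphic map
\[\iota:\check A\to\Sigma.\]
By Lemma \ref{lem:kernel}(2), its image contains $j(y)$ whenever $y$ lies over $B^\circ$.

\begin{proposition}\label{prop:dual}
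    There is an open subspace $\mathcal N\subset\Sigma$, smooth and proper over $\Omega$, whose central fiber is identified with $X$ by $j$.
\end{proposition}
\begin{proof}
    As $\iota$ is injective, $\dim_{j(y)}\Sigma\ge2g+1$ for $y$ over $B^\circ$.
    These points are dense in $X$ and local dimension is upper semicontinuous, so the inequality holds for all $y\in X$.
    On the other hand, there is an exact sequence
    \[0\to\Ext^1(\mathcal P^{[g]}_y,\mathcal P^{[g]}_y)\to T_{j(y)}\Sigma\to T_0\Omega,\]
    whose first term has dimension $2g$.
    Hence $\Sigma$ is smooth of dimension $2g+1$ at $j(y)$, and $\Sigma\to\Omega$ is a submersion there.
    Thus $j$ is an injective map between manifolds of equal dimension, and so an open embedding.
    Lemma \ref{lem:nbhd} applies by \eqref{eq:ext}.
\end{proof}

The section provides a universal sheaf.
For a $T$-flat coherent sheaf $\mathcal E$ on $\mathcal M\times_\Omega T$, set
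\[\nu(\mathcal E)=\det\mathbf R\pr_{T\ast}\mathbf L(\xi\times\id)^\ast\mathcal E\in\Pic(T).\]
This commutes with base change.
For $\mathcal E=\mathcal P^{[g]}$, the complex inside the determinant is $\mathcal O_X$ by Lemma \ref{lem:kernel}(3).
Since $\mathcal N$ is connected, that complex has rank one for every local universal sheaf $\mathcal E$ over $\mathcal N$.
Scalars therefore act trivially on $\mathcal E\otimes\nu(\mathcal E)^{-1}$.
So these sheaves glue to an $\mathcal N$-flat universal sheaf
\begin{equation}\label{eq:G}
    \mathcal G\in\operatorname{Coh}(\mathcal M\times_\Omega\mathcal N),\qquad\text{with }\mathcal G_0\cong\mathcal P^{[g]}\text{ and }\nu(\mathcal G)\cong\mathcal O_{\mathcal N}.
\end{equation}

\subsection{Periods of the dual family}
We need two classical results on the hyper-K\"ahler manifold $X$.
The local Torelli theorem says that the period map embeds the base of its universal deformation in $\mathbb PH^2(X)$ \cite[Th\'eor\`eme 5]{beauville}.
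Verbitsky's theorem says that cup product $\Sym^gH^2(X)\to H^{2g}(X)$ is injective \cite{verbitsky,bogomolov}.

\begin{proposition}\label{prop:torelli}
    There is an isomorphism $\mathcal N\cong\mathcal M$ over $\Omega$ which is the identity of $X$ at $t=0$.
\end{proposition}
\begin{proof}
    For small $t$, the fiber $N_t$ is hyper-K\"ahler.
    Identify the cohomology of $M_t$ and of $N_t$ with that of $X$ by parallel transport, and let $\sigma_t\in H^2(X)$ span $H^{2,0}(M_t)$.
    On $M_t$, the class $f$ is that of the line bundle $\varpi_t^\ast\mathcal O(1)$, and $\theta^\vee$ is that of a line in the section $\xi_t$.
    So $\sigma_t$ is orthogonal to $f$ and $\theta$, and Proposition \ref{prop:mu} gives
    \[\ch_{g+1}(\mathcal G_t)/\sigma_t^\vee=\mu(\sigma_t)=-f^{g-1}\sigma_t.\]
    The first equality holds because $\mathcal G$ is flat over $\Omega$.

    The class $\ch_{g+1}(\mathcal G_t)$ has type $(g+1,g+1)$ on $M_t\times N_t$ (see \cite{grivaux} for Chern classes of analytic sheaves).
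    The functional $\sigma_t^\vee$ vanishes on $H^{2,0}(M_t)\oplus H^{1,1}(M_t)$.
    Consequently
    \[f^{g-1}\sigma_t\in H^{g+1,g-1}(N_t).\]
    Grade the polynomial ring $\Sym^\bullet H^2(N_t)$ by giving $H^{m,n}(N_t)$ weight $m-n$.
    By Verbitsky's theorem, $f^{g-1}\sigma_t$ is homogeneous of weight $2$ in this ring.
    The factors of a nonzero homogeneous element of a graded domain are homogeneous.
    Since $f$ is real, its weight is $0$, so $\sigma_t$ has weight $2$.
    Thus $\sigma_t$ also spans $H^{2,0}(N_t)$.

    The two families have the same period map, so by local Torelli they have the same classifying map to the universal deformation of $X$.
\end{proof}

We use this isomorphism to regard $\mathcal G$ as a sheaf on $\mathcal M\times_\Omega\mathcal M$, flat over the second factor.

\subsection{Symmetry and support}
The two arguments of this subsection adapt those of \cite[\S\S3.3--3.4]{bai26}.

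\begin{lemma}\label{lem:rigid}
    Any flat deformation $\mathcal G'$ of $\mathcal P^{[g]}$ on $\mathcal M\times_\Omega\mathcal M$ is isomorphic to $\mathcal G$ near $t=0$.
    In particular, $\mathcal G$ is symmetric.
\end{lemma}
\begin{proof}
    Since $\mathcal P^{[g]}$ is the kernel of an equivalence,
    \[\Ext^1(\mathcal P^{[g]},\mathcal P^{[g]})\cong\Ext^1(\mathcal O_\Delta,\mathcal O_\Delta)\cong H^1(X,\mathcal O_X)\oplus H^0(X,T_X)=0.\]
    By cohomology and base change, the isomorphism $\mathcal G_0\cong\mathcal G'_0$ lifts to a map $\mathcal G\to\mathcal G'$.
    By flatness and Nakayama's lemma, this map is an isomorphism near the central fiber.
    For symmetry, take $\mathcal G'$ to be the transpose of $\mathcal G$.
\end{proof}

\begin{proposition}\label{prop:support}
    The sheaf $\mathcal G$ is scheme-theoretically supported on $\mathcal M\times_{|\mathcal H|}\mathcal M$.
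    Any $c_0\in B^\circ$ lies in an open ball $V\subset\mathcal B^\circ$ over which $\mathcal G$ is a line bundle on $A_V\times_VA_V$, trivial along the section $\xi$ of either factor.
\end{proposition}
\begin{proof}
    The map $\iota:\iota^{-1}(\mathcal N)\to\mathcal N\cong\mathcal M$ is an injection between manifolds of equal dimension, hence an open embedding.
    Its image contains the fiber $A_{c_0}$, and therefore $A_V$ for a small ball $V\ni c_0$.
    The composition
    \[A_V\xrightarrow{\ \iota^{-1}\ }\check A\longrightarrow\mathcal B^\circ\]
    equals $\varpi$ at $t=0$.
    For $V$ small it takes values in a coordinate ball, so it is constant on the compact fibers of $\varpi$.
    It thus has the form $a\circ\varpi$, where $a:V\to\mathcal B^\circ$ is a holomorphic map over $\Omega$ which is the identity at $t=0$.
    By the definition of $\iota$, the restriction of $\mathcal G$ to $\mathcal M\times_\Omega A_V$ is a line bundle on the submanifold
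    \[\{(x,y):\varpi(x)=a(\varpi(y))\}.\]

    The symmetry of $\mathcal G$ gives $a\circ a=\id$ near $c_0$.
    If $a\ne\id$, then in coordinates $(z,t)$ we can write $a(z,t)=(z+t^kv(z)+O(t^{k+1}),t)$ with $k\ge1$ and $v\neq0$.
    Then $a(a(z,t))=(z+2t^kv(z)+O(t^{k+1}),t)$, a contradiction.
    So $a=\id$, and $\mathcal G|_{\mathcal M\times_\Omega A_V}$ is a line bundle on $A_V\times_VA_V$.
    The map $\xi\times\id$ is transverse to this submanifold, so the restriction of the line bundle to $\xi\times_VA_V$ is $\nu(\mathcal G)|_{A_V}$.
    This is trivial by \eqref{eq:G}, and symmetry takes care of the other factor.

    Now let $\mathcal I$ be the ideal of $\mathcal M\times_{|\mathcal H|}\mathcal M$.
    The subsheaf $\mathcal I\mathcal G\subset\mathcal G$ vanishes over the open set $A_V$ of the second factor.
    Its support therefore projects to a proper analytic subset of the connected manifold $\mathcal M$, so it is locally killed by a nonzero function on $\mathcal M$.
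    Since $\mathcal G$ is flat over $\mathcal M$, we get $\mathcal I\mathcal G=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deform}]
    Only the last sentence of the theorem remains.
    The sheaf $\mathcal G_0$ locally has free resolutions of length $g$.
    By flatness, the same holds for $\mathcal G_t$ with $t$ small.
    Its support lies in $M_t\times_{|H_t|}M_t$, which has codimension $g$, so it is maximal Cohen-Macaulay there by (A).

    A kernel gives an equivalence exactly when the two adjunction maps, from its compositions with the adjoint kernel to $\mathcal O_\Delta$, have zero cones.
    Formed over $\Omega$, these cones commute with restriction to fibers.
    They vanish at $t=0$, and hence for small $t$.
\end{proof}

\section{Identification with Arinkin's sheaf}
\subsection{Near a curve of compact type}
For line bundles $L,L'$ of degree zero on a curve $C$, consider the line
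\begin{equation}\label{eq:P}
    P_{(L,L')}=\det\mathbf R\Gamma(L\otimes L')\otimes\det\mathbf R\Gamma(\mathcal O_C)\otimes\det\mathbf R\Gamma(L)^{-1}\otimes\det\mathbf R\Gamma(L')^{-1}.
\end{equation}
In families this defines a line bundle $P$, independent of the choice of local universal sheaves.
It is trivial along the loci $L=\mathcal O_C$ and $L'=\mathcal O_C$.

Fix $c_0$ and $V$ as in Proposition \ref{prop:support}.
By Lemma \ref{lem:LZ}(2), the points of $A_{c_0}$ are line bundles on their support.
This condition is open, so after shrinking $V$ the bundle $P$ is defined on $A_V\times_VA_V$.

\begin{lemma}\label{lem:local}
    For every $c\in V$, the line bundles $\mathcal G$ and $P^{-1}$ are isomorphic on $A_c\times A_c$.
\end{lemma}
\begin{proof}
    Start with $c=c_0$, corresponding to $C=s+\sum E_i$.
    Evaluate \eqref{eq:P} using the normalization sequence of $C$.
    The contributions of the nodes cancel, as do those of $s$.
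    By Lemma \ref{lem:LZ}(2), what is left is the exterior product of the bundles \eqref{eq:P} for the curves $E_i$, where $x\in E_i$ stands for $\mathcal O(x-0)$.
    On an elliptic curve $E$ we have $P_{(\mathcal O(x-0),L')}=L'_x\otimes(L'_0)^{-1}$, that is,
    \[P=\mathcal O(\Delta-0\times E-E\times0)=(\mathcal P|_{E\times E})^{-1}.\]
    By Lemma \ref{lem:kernel}(2), $\mathcal G\otimes P$ is thus trivial on $A_{c_0}\times A_{c_0}$.

    We finish as in \cite[\S4.1]{bai26}.
    Since $V$ is connected, the restriction of $\mathcal G\otimes P$ to any fiber lies in $\Pic^0(A_c\times A_c)=\Pic^0(A_c)\times\Pic^0(A_c)$.
    It is trivial on both axes by Proposition \ref{prop:support}, so it is trivial.
\end{proof}

\subsection{The remaining fibers}
Let $t\ne0$ and put $Y_t=M_t\times_{|H_t|}M_t$.
Formula \eqref{eq:P} also defines a line bundle on the open part of $Y_t$ where at least one of the two sheaves is invertible.

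\begin{theorem}[{\cite[Theorem A and \S1.1]{arinkin}}]
    This line bundle extends to a maximal Cohen-Macaulay sheaf $\mathcal G_{\rm Arinkin}$ on $Y_t$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Take $\mathcal G$ from Theorem \ref{thm:deform}, and shrink $\Omega$ so that $V$ meets every $|H_t|$.
    Fix $t\ne0$ and write $\mathcal K=\mathcal G_{\rm Arinkin}^\vee$, the dual being taken on $Y_t$.
    Since $Y_t$ is a local complete intersection, $\mathcal K$ is again maximal Cohen-Macaulay.
    By (B), both $\mathcal K$ and $\mathcal G_t$ are flat families, parameterized by $y\in M_t$, of pure $g$-dimensional sheaves on $M_t$.
    Each $\mathcal K_y$ is torsion-free of rank one on an integral compactified Jacobian, as it is invertible on the Jacobian.

    By Lemma \ref{lem:local}, we have $\mathcal K_y\cong\mathcal G_y$ for $y$ in a nonempty open subset of $M_t$.
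    As $M_t$ is connected, the two families have the same Hilbert polynomial.
    Moreover, the closed analytic set
    \[\{y\in M_t:\Hom(\mathcal K_y,\mathcal G_y)\ne0\}\]
    has an interior point, so it is all of $M_t$.

    Take any $y$ and a nonzero map $\mathcal K_y\to\mathcal G_y$.
    Its image has dimension $g$ because $\mathcal G_y$ is pure, whereas every proper quotient of $\mathcal K_y$ has smaller dimension.
    So the map is injective, and the equality of Hilbert polynomials makes it an isomorphism.

    The two families therefore have the same classifying map from the reduced space $M_t$ to $\Sigma$, and $\mathcal G_t\cong\mathcal K\otimes\pr_2^\ast L$ for some $L\in\Pic(M_t)$.
    The map $\xi_t\times\id$ meets $Y_t$ transversally along $\xi_t\times_{|H_t|}M_t$, where $\mathcal K=P^{-1}$ is trivial.
    Hence $L\cong\nu(\mathcal G_t)$, which is trivial by \eqref{eq:G}.
    We conclude that $\mathcal G_t\cong\mathcal G_{\rm Arinkin}^\vee$.
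\end{proof}

\end{document}
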